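\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CD{{\mathcal D}}
\def\CO{{\mathcal O}}
\def\PT{{\mathcal{PT}}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\eps{\varepsilon}
\def\te{\widetilde\varepsilon}
\def\tk{\widetilde\kappa}
\def\tI{\widetilde I}
\def\tE{\widetilde E}
\def\tf{\widetilde f}
\def\tg{\widetilde g}
\def\jx{\langle x\rangle}

\title{$\PT$-symmetric double wells.\\ A short proof of the quantization condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

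\begin{document}
\maketitle

\begin{abstract}
Mecherout, Boussekkine, Ramond and Sj\"ostrand found a quantization condition for small complex perturbations of a semiclassical Schr\"odinger operator with an analytic double well. They deduced that $\PT$-symmetry breaks at an exponentially small threshold. We give a short, self-contained proof of these results under the same assumptions. The quantization condition comes from one Gronwall estimate along explicit compact arcs and one identity between Wronskians. No analysis at the turning points and no asymptotic expansion at infinity are needed.
\end{abstract}

\tableofcontents

\section{Introduction and results}\label{int}

The spectrum of a $\PT$-symmetric operator is symmetric with respect to the real axis, and since the work of Bender and Boettcher \cite{BeBo} much effort has gone into deciding when it is real. For semiclassical Schr\"odinger operators with an analytic potential, the answer depends on the number of wells. With one well, Boussekkine and Mecherout \cite{BoMe} showed that reality survives perturbations of small fixed size. With two wells, non-real eigenvalues were exhibited by Caliceti, Graffi and Sj\"ostrand \cite{CaGrSj}, and the complete picture was obtained by Mecherout, Boussekkine, Ramond and Sj\"ostrand \cite{MBRS}. The latter authors, with Benbernou \cite{BBMRS}, then treated smooth potentials in any dimension by means of an interaction matrix. That approach requires a perturbation smaller than the spacing of the one-well levels, and it does not give the quantization condition. The purpose of this paper is to give a simpler proof of the three theorems of \cite{MBRS}.

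We consider
$$
P_\eps=-h^2\frac{d^2}{dx^2}+V_\eps(x),\qquad V_\eps=V_0+i\eps W,
$$
near an energy $E_0\in\R$. The assumptions are those of \cite{MBRS}, with the same numbering. We write $\jx=(1+x^2)^{1/2}$ and fix $m_0\ge0$.

\begin{description}
\item[(A1)] $V_0\in C^\infty(\R;\R)$.
\item[(A2)] $V_0^{(k)}=\CO(\jx^{m_0-k})$ for every $k$, and $|V_0-E_0|\ge\jx^{m_0}/C$ for large $|x|$.
\item[(A3)] $V_0-E_0$ has exactly four real zeros $\alpha_\ell<\beta_\ell<\beta_r<\alpha_r$. They are simple, and $V_0'(\alpha_\ell)<0$.
\item[(A4)] $W\in C^\infty(\R;\R)$ and $W^{(k)}=\CO(\jx^{m_0-k})$ for every $k$.
\item[(A5)] ($\PT$-symmetry) $V_0$ is even and $W$ is odd.
\item[(A6)] $V_0$ and $W$ extend holomorphically to a complex neighborhood $U$ of $[\alpha_\ell,\alpha_r]$.
\end{description}

The domain of $P_\eps$ is $\CD=\{u\in H^2(\R);\ \jx^{m_0}u\in L^2(\R)\}$, on which $P_0$ is selfadjoint. For small real $\eps$, the spectrum is discrete in a fixed complex neighborhood of $E_0$; the standard argument is recalled in Remark~\ref{discrete}.

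The four zeros continue to zeros of $V_\eps-E$, holomorphic in $(E,\eps)$ near $(E_0,0)$, for which we keep the same letters. The actions
$$
I_\ell=\int_{\alpha_\ell}^{\beta_\ell}(E-V_\eps)^{\frac12}dx,\quad
I_r=\int_{\beta_r}^{\alpha_r}(E-V_\eps)^{\frac12}dx,\quad
J=\int_{\beta_\ell}^{\beta_r}(V_\eps-E)^{\frac12}dx
$$
are holomorphic too. The branches are those which make them positive at $(E_0,0)$.

A \emph{symbol} is a family $k(\cdot\,;h)$ of holomorphic functions on a fixed open subset of $\C^d$ which has a complete asymptotic expansion $k\sim k_0+hk_1+\cdots$ as $h\to0$, uniformly on compact subsets, with holomorphic coefficients. We call $k_0$ its leading term. We also put
$$
k^*(E,\eps)=\overline{k(\overline E,-\overline\eps)},\qquad
k^\dagger(E,\eps)=\overline{k(\overline E,\overline\eps)}=k^*(E,-\eps).
$$
The main result is the quantization condition, \cite[Theorem 1.2]{MBRS}.

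\begin{theorem}\label{thm1}
Assume (A1)--(A4) and (A6). There are fixed discs $\Omega_1$, $\Omega_2$ centered at $E_0$, $0$, and symbols $\gamma^\ell_\pm$, $\gamma^r_\pm$ on $\Omega=\Omega_1\times\Omega_2$ with leading term $1$, such that the following holds. For small $h$ and $\eps\in\Omega_2\cap\R$, the eigenvalues of $P_\eps$ in $\Omega_1$ are the zeros in $\Omega_1$ of
\begin{equation}\label{f}
\begin{split}
f={}&\frac14\big(e^{iI_\ell/h}\gamma^\ell_-+e^{-iI_\ell/h}\gamma^\ell_+\big)\big(e^{iI_r/h}\gamma^r_++e^{-iI_r/h}\gamma^r_-\big)\\
&-\frac14e^{-2J/h}\sin(I_\ell/h)\sin(I_r/h),
\end{split}
\end{equation}
and their algebraic multiplicities are the orders of these zeros. Moreover $I_\bullet^*=I_\bullet$, $J^*=J$ and $(\gamma_-^\bullet)^*=\gamma_+^\bullet$ for $\bullet=\ell,r$.

If (A5) holds as well, then $J^\dagger=J$ and, with $I=I_\ell$,
\begin{equation}\label{fPT}
f=\rho\rho^\dagger\cos(\tI/h)\cos(\tI^\dagger/h)-\frac14e^{-2J/h}\sin(I/h)\sin(I^\dagger/h),
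\end{equation}
where $\rho=\rho^*=1+\CO(h)$ and $\tI=\tI^*=I+\CO(h^2)$ are symbols.
\end{theorem}

For the two other results we assume (A1)--(A6) and
\begin{description}
\item[(A7)] $\displaystyle\int_{\alpha_\ell}^{\beta_\ell}(E_0-V_0)^{-\frac12}\,W\,dx\ne0$.
\end{description}
For real $E$ near $E_0$ and $\eps=0$ we then have
\begin{equation}\label{dI}
\begin{split}
\partial_EI&=\frac12\int_{\alpha_\ell}^{\beta_\ell}(E-V_0)^{-\frac12}dx>0,\\
i\partial_\eps I&=\frac12\int_{\alpha_\ell}^{\beta_\ell}(E-V_0)^{-\frac12}\,W\,dx\in\R\setminus\{0\}.
\end{split}
\end{equation}
Let $\tE_k=\tE_k(\eps;h)$ be the solutions near $E_0$ of the Bohr--Sommerfeld equations $\tI=(k+\frac12)\pi h$, $k\in\Z$. The next statement is \cite[Theorem 1.4]{MBRS}.

\begin{theorem}\label{thm2}
Assume (A1)--(A7). If $\Omega$ and $h$ are small enough and $\eps\in\Omega_2\cap\R$, the $\tE_k$ lie on a curve $\im E=\tg(\re E,\eps;h)$. Here $\tg$ is a symbol near $(E_0,0)$, real for real arguments, and
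\begin{equation}\label{g}
\tg(t,\eps;h)=\Big(\frac{i\partial_\eps I}{\partial_EI}(t,0)+\CO(h^2)\Big)\eps+\CO(\eps^2).
\end{equation}
For a large enough constant $C$, let $D_k$ be the open disc with center $\tE_k$ and radius
$$
r_k=Ch\min\Big(1,\ \max(h/|\eps|,1)\,e^{-\re J(\tE_k,\eps)/h}\Big)\,e^{-\re J(\tE_k,\eps)/h},
$$
and let $D_k^\dagger$ be its complex conjugate. Then the sets $D_k\cup D_k^\dagger$ contain all the zeros of $f$ in $\Omega_1$. Each of these sets that meets $\Omega_1$ contains exactly two zeros, counted with multiplicity. If its two discs are disjoint, there is one zero in each.
\end{theorem}

To describe the transition from real to non-real pairs, \cite{MBRS} introduces a Floquet parameter $\kappa$ and the function
$$
\tf=\cos\Big(\frac{\tI}h-\kappa\Big)\cos\Big(\frac{\tI^\dagger}h-\kappa\Big)-\frac{e^{-2J/h}}{4\rho\rho^\dagger}\sin\Big(\frac Ih-\kappa\Big)\sin\Big(\frac{I^\dagger}h-\kappa\Big).
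$$
For $\kappa\in\pi\Z$ this is $f/(\rho\rho^\dagger)$, so that its zeros are the eigenvalues. We rescale by
\begin{equation}\label{window}
E=E_1+hF,\qquad\eps=h\te,\qquad\kappa=\tk+I(E_1,0)/h,
\end{equation}
where $E_1$ is real and near $E_0$, and $\tk$ is real and bounded. Put
$$
\tau=\partial_EI(E_1,0),\qquad\sigma=i\partial_\eps I(E_1,0),\qquad F_0=(\tk+\pi/2)/\tau .
$$
As (\ref{lead}) below shows, the local minima of $\tf$ lie near $F_0+\pi\Z/\tau$. Since $\tf$ is $\pi$-periodic in $\tk$, it is enough to consider the disc $B=\{F\in\C;\ \tau|F-F_0|<1\}$. The last statement is \cite[Theorem 1.5]{MBRS}.

\begin{theorem}\label{thm3}
Assume (A1)--(A7), and let $|\te|$ and $h$ be small. Then $\tf$ has a unique critical point $F_c(\te,\tk;h)$ in $B$. It is a symbol, even in $\te$, and
\begin{equation}\label{normal}
\begin{gathered}
\tf=\tf^c+q\,(F-F_c)^2,\qquad\tf^c=m\,(\te^{\,2}-\te_c^{\,2}),\\
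\te_c=L\,e^{-J(E_c,0)/h},\qquad E_c=E_1+hF_c(0,\tk;h).
\end{gathered}
\end{equation}
Here $q(F,\te,\tk;h)$, $m(\te,\tk;h)$ and $L(\tk;h)$ are symbols whose leading terms satisfy
\begin{equation}\label{const}
q_0|_{F=F_0}=\tau^2,\qquad m_0|_{\te=0}=\sigma^2,\qquad L_0=\frac1{2|\sigma|}.
\end{equation}
For real arguments, $F_c$ is real and $q,m,L$ are positive. For real $\te$, the function $\tf$ has exactly two zeros in $B$, given by $q^{1/2}(F-F_c)=\pm(-\tf^c)^{1/2}$. They are
\begin{itemize}
\item real and simple if $|\te|<\te_c$,
\item both equal to $F_c$ if $|\te|=\te_c$,
\item simple, non-real and mutually conjugate if $|\te|>\te_c$.
\end{itemize}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{MBRS}, the first two constants in (\ref{const}) are printed as $2\tau^2$ and $|\sigma|$. These are misprints: the correct values can be read off from (\ref{lead}).
\end{remark}

Let us describe the method and its sources. The proof of Theorem~\ref{thm1} in \cite{MBRS} attaches three WKB solutions to each of the four turning points and derives connection formulas from the geometry of the Stokes sectors. It constructs complete expansions up to $\pm\infty$, and then adjusts the solutions in order to obtain (\ref{f}) and the symmetries. Here we use, for each well, only the two solutions which \emph{vanish} at a point just above and at a point just below the well. Being defined by Cauchy data, they are automatically holomorphic in the parameters and exchanged by the symmetries. We follow them along explicit arcs which do not depend on $(E,\eps,h)$. The condition at infinity enters the asymptotics only through the sign of an energy integral. Formula (\ref{f}) is then a Pl\"ucker identity.

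The underlying tools are classical. Going around turning points in the complex plane is Zwaan's idea \cite{Zw}. Progressive, or canonical, paths and the WKB estimate along them are treated by Olver \cite{Ol} and Fedoryuk \cite{Fe}. Wronskians of solutions normalized at the two ends of such a path are basic in the exact WKB method, see Voros \cite{Vo} and especially G\'erard and Grigis \cite{GeGr}, who treat selfadjoint double wells. Pl\"ucker relations are a familiar route to quantization conditions for polynomial potentials, see Gabai and Yin \cite{GaYi}. The decomposition in Proposition~\ref{well} is the counterpart of the one in \cite[Section 4]{MBRS}. Our proof of Theorem~\ref{thm2} is a condensed form of the one in \cite{MBRS}. That of Theorem~\ref{thm3} keeps the rescaling used there, but finds the critical value without a deformation argument. No result of \cite{MBRS} is used.

\section{The WKB method along a path}\label{wkb}

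Until the end of Section~\ref{qc}, $(E,\eps)$ belongs to a complex bidisc $\Omega$ centered at $(E_0,0)$, which we shrink finitely many times, independently of $h$. We always take $h$ small, and $c,C$ are positive constants. We write
$$
X\doteq Y\quad\mbox{if $X=kY$ for a symbol $k$ with leading term $1$.}
$$
Sums, products, compositions, derivatives and Cauchy integrals of symbols are symbols. So are inverses, roots and logarithms when the leading term does not vanish.

We may take for $U$ a thin rectangle, symmetric about $\R$, in whose closure $V_0-E_0$ has only its four real zeros. Put $Q=V_\eps-E$. A \emph{solution} means a solution on $U\cup\R$ of
$$
h^2y''=Qy
$$
which is holomorphic in $(E,\eps)$. It suffices for this that its Cauchy data $Y=(y,hy')$ be holomorphic in $(E,\eps)$ at one point. The Wronskian
$$
[y_1,y_2]=h(y_1y_2'-y_1'y_2)
$$
of two solutions does not depend on the point. If $y$ is a solution, so is $y^*(z,E,\eps)=\overline{y(\overline z,\overline E,-\overline\eps)}$, and $[y_1^*,y_2^*]=[y_1,y_2]^*$.

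\begin{definition}
A $C^1$ path $z:[t_0,t_1]\to U$ is \emph{progressive} if, for $(E,\eps)=(E_0,0)$,
$$
Q(z(t))\,\dot z(t)^2\notin\ ]-\infty,0]\quad\mbox{for all }t.
$$
\end{definition}

By compactness, this condition persists for $(E,\eps)\in\Omega$. There is then a branch $p$ of $Q^{1/2}$ along the path with $\re(p\dot z)\ge c$. We let $p^{1/2}$ be a continuous square root of $p$.

\begin{proposition}\label{prop}
Consider a progressive path from $z_0$ to $z_1$, and let $S=\int p\,dz$ along it. Let $y$ be a solution.

{\rm(i)} If $Y(z_0)$ is a symbol with leading term $(\lambda,\mu)$, then $e^{-S/h}Y(z_1)$ is a symbol with leading term
$$
\frac{p(z_0)\lambda+\mu}{2p(z_0)^{1/2}p(z_1)^{1/2}}\,\big(1,p(z_1)\big).
$$

{\rm(ii)} If $|py+hy'|\ge c|Y|>0$ at $z_0$, then $y(z_1)\neq0$ and $hy'(z_1)\doteq p(z_1)y(z_1)$.
\end{proposition}

\begin{proof}
Fix $N\ge1$. Solving the Riccati equation in powers of $h$ only requires derivatives and divisions by $2p$. This gives polynomials of degree at most $N$ in $h$, with holomorphic coefficients,
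$$
\eta_\pm=\pm p-h\frac{p'}{2p}+\cdots,\qquad h\eta_\pm'+\eta_\pm^2-Q=\CO(h^{N+1}).
$$
The functions $\phi_\pm=hy'-\eta_\mp y$ satisfy $h\phi_\pm'=-\eta_\mp\phi_\pm+\CO(h^{N+1})y$, and
$$
y=\frac{\phi_+-\phi_-}{\eta_+-\eta_-},\qquad hy'=\eta_+y+\phi_-.
$$
Put $G(z)=\exp(-\frac1h\int_{z_0}^z\eta_-)$ and $\omega_\pm=\phi_\pm/G$. Along the path,
$$
\dot\omega_+=\CO(h^N)|\omega|,\qquad
\dot\omega_-=-\frac{(\eta_+-\eta_-)\dot z}{h}\,\omega_-+\CO(h^N)|\omega|.
$$
Since $\re((\eta_+-\eta_-)\dot z)\ge c$, we have $\frac d{dt}|\omega|^2\le Ch^N|\omega|^2$, and so $|\omega|\le C|Y(z_0)|$. Integrating the two equations, we find that $\omega(t_1)=(\phi_+(z_0),0)+\CO(h^N)|Y(z_0)|$. Hence
$$
Y(z_1)=\frac{G(z_1)}{(\eta_+-\eta_-)(z_1)}\Big(\phi_+(z_0)\,\big(1,\eta_+(z_1)\big)+\CO(h^N)|Y(z_0)|\Big).
$$
Here $G(z_1)\doteq e^{S/h}p(z_1)^{1/2}p(z_0)^{-1/2}$ and $\phi_+=py+hy'+\CO(h)y$. As $N$ is arbitrary, both statements follow.
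\end{proof}

\section{Solutions near a well}\label{sw}

We consider the left well and write $\alpha,\beta,I$ for $\alpha_\ell,\beta_\ell,I_\ell$. Fix real points $a,x_0,b$ of $U$ such that $a<\alpha<x_0<\beta<b<\beta_r$ at $(E_0,0)$, and put
$$
z_\pm=x_0\pm i\delta,
$$
with $\delta>0$ small and fixed. Let $\xi=(-Q)^{1/2}$ along the well, and set
$$
\xi_\pm=\xi(z_\pm),\qquad\theta_\pm=\int_\alpha^{z_\pm}\xi\,dz,\qquad
S_a=\int_a^\alpha Q^{\frac12}dz,\qquad S_b=\int_\beta^bQ^{\frac12}dz.
$$
These roots, as well as $\xi^{1/2}$, $Q(a)^{1/4}$ and $Q(b)^{1/4}$, are the branches which are positive on the real axis at $(E_0,0)$. Like the actions, the integrals are holomorphic in $(E,\eps)$.

\begin{figure}[ht]
\begin{center}
\begin{picture}(300,100)(0,-50)
\put(0,0){\line(1,0){300}}
\thicklines
\qbezier(25,0)(95,10)(150,36)
\qbezier(150,36)(205,10)(275,0)
\qbezier(25,0)(95,-10)(150,-36)
\qbezier(150,-36)(205,-10)(275,0)
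\put(150,-36){\line(0,1){72}}
\put(100,0){\circle*{4}}
\put(200,0){\circle*{4}}
\put(20,-12){$a$}
\put(275,-12){$b$}
\put(101,-10){$\alpha$}
\put(190,-11){$\beta$}
\put(153,-10){$x_0$}
\put(146,42){$z_+$}
\put(146,-47){$z_-$}
\end{picture}
\end{center}
\caption{The paths of Lemma~\ref{paths}}
\end{figure}

\begin{lemma}\label{paths}
If $\delta$, and then $\Omega$, are small enough, there are progressive paths with the following data:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
\mbox{path}&p^{1/2}\mbox{ at the start}&p^{1/2}\mbox{ at the end}&\int p\,dz\\ \hline
a\to z_\pm&Q(a)^{1/4}&e^{\mp i\pi/4}\xi_\pm^{1/2}&S_a\mp i\theta_\pm\\
z_\pm\to b&e^{\pm i\pi/4}\xi_\pm^{1/2}&Q(b)^{1/4}&S_b\pm i(I-\theta_\pm)\\
z_\pm\to z_\mp&e^{\pm i\pi/4}\xi_\pm^{1/2}&e^{\pm i\pi/4}\xi_\mp^{1/2}&\pm i(\theta_\mp-\theta_\pm)
\end{array}
$$
\end{lemma}

\begin{proof}
For the last line, take the vertical segment with $\dot z=\mp i$. There $Q\dot z^2=\xi^2$ is close to a positive number, and $p=\pm i\xi$.

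For the other two lines, first let $(E,\eps)=(E_0,0)$. Since $Q'(\alpha)<0<Q'(\beta)$ and $Q<0$ on $]\alpha,\beta[$, we can fix $K$ so large that
$$
Q'+2KQ<0\ \mbox{ on }[\alpha,x_0],\qquad Q'-2KQ>0\ \mbox{ on }[x_0,\beta].
$$
Let $0\le\chi\in C_0^\infty(]a,b[)$ be equal to $1$ near $[\alpha,\beta]$. Our paths are the restrictions to $[a,x_0]$ and to $[x_0,b]$ of
$$
z(t)=t\pm i\delta\psi(t),\qquad\psi(t)=\chi(t)e^{-K|t-x_0|}.
$$
On each of them,
$$
Q(z)\dot z^2=Q(t)\pm i\delta\,(Q'\psi+2Q\psi')(t)+\CO(\delta^2).
$$
By the choice of $K$, the function $Q'\psi+2Q\psi'$ is $\le-c$ on a neighborhood of $[\alpha,x_0]$ in $[a,x_0]$, and $\ge c$ on a neighborhood of $[x_0,\beta]$ in $[x_0,b]$. Elsewhere $Q(t)\ge c$. The paths are therefore progressive for small $\delta$.

Take $p^{1/2}=(Q\dot z^2)^{1/4}\dot z^{-1/2}$, with principal branches. At $a$ and $b$ this is $Q^{1/4}$. At $t=x_0$, as $\delta\to0$, we have $\dot z\to1$, while $\arg(Q\dot z^2)$ tends to $\mp\pi$ on the first path and to $\pm\pi$ on the second. Thus $p(z_\pm)^{1/2}/\xi_\pm^{1/2}$ tends to $e^{\mp i\pi/4}$ and $e^{\pm i\pi/4}$ respectively. This ratio is a fourth root of $-1$ and is continuous in $(\delta,E,\eps)$, so it equals its limit.

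It remains to compute the integrals. When $E$ and $i\eps$ are real, the four zeros of $Q$ in $U$ are real. By Cauchy's theorem we may then replace the paths by the broken lines $a\to x_0\to z_\pm$ and $z_\pm\to x_0\to b$. On these, $p$ equals $Q^{1/2}$ outside the well, and $\mp i\xi$, respectively $\pm i\xi$, on the remaining part. This gives the last column for such $(E,\eps)$, and by analytic continuation on all of $\Omega$.
\end{proof}

\begin{proposition}\label{well}
Let $u$ be a solution such that
\begin{equation}\label{ua}
u(a)=Q(a)^{-\frac14}e^{-S_a/h},\qquad hu'(a)\doteq Q(a)^{\frac12}u(a).
\end{equation}
There are unique solutions $v_\pm$ with $v_\pm(z_\pm)=0$ and $u=e^{iI/h}v_++e^{-iI/h}v_-$. They satisfy
\begin{equation}\label{v}
\begin{gathered}
v_\pm(b)\doteq Q(b)^{-\frac14}e^{S_b/h},\qquad hv_\pm'(b)\doteq Q(b)^{\frac14}e^{S_b/h},\\
[v_+,v_-]\doteq-2i.
\end{gathered}
\end{equation}
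If $u^*=u$, then $v_\pm^*=v_\mp$.
\end{proposition}

\begin{proof}
Let $y_\pm$ be the solution with Cauchy data $(0,1)$ at $z_\pm$. We apply Proposition~\ref{prop}~(i) to $e^{S_a/h}u$ on the first path of Lemma~\ref{paths}, and to $y_\pm$ on the other two. This gives
\begin{gather*}
u(z_\pm)\doteq\frac{e^{\mp i\theta_\pm/h}}{e^{\mp i\pi/4}\xi_\pm^{1/2}},\qquad
y_\pm(z_\mp)\doteq\frac{e^{\pm i(\theta_\mp-\theta_\pm)/h}}{\pm2i\,\xi_+^{1/2}\xi_-^{1/2}},\\
y_\pm(b)\doteq\frac{e^{(S_b\pm i(I-\theta_\pm))/h}}{2e^{\pm i\pi/4}\xi_\pm^{1/2}Q(b)^{1/4}},\qquad
hy_\pm'(b)\doteq Q(b)^{\frac12}y_\pm(b).
\end{gather*}
In particular $[y_+,y_-]=y_+(z_-)\ne0$, so that $u=c_+y_++c_-y_-$ with unique coefficients. Evaluating at $z_\mp$, we get
$$
c_\pm=\frac{u(z_\mp)}{y_\pm(z_\mp)}\doteq2e^{\pm i\pi/4}\xi_\pm^{1/2}e^{\pm i\theta_\pm/h}.
$$
Hence $v_\pm=e^{\mp iI/h}c_\pm y_\pm$ has the stated Cauchy data at $b$, and
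$$
[v_+,v_-]=c_+c_-\,y_+(z_-)=c_-\,u(z_-)\doteq-2i.
$$
Finally $I^*=I$, because $I$ is real when $E$ and $i\eps$ are. Since $v_\pm^*$ vanishes at $z_\mp$, the last assertion follows from uniqueness.
\end{proof}

\section{The $L^2$ solutions outside the wells}\label{si}

\begin{proposition}\label{weyl}
There is a solution $u_\ell=u_\ell^*$ which satisfies (\ref{ua}) and agrees near $-\infty$ with an element of $\CD$. For each $(E,\eps)$, it spans the space of solutions that are $H^1$ near $-\infty$.
\end{proposition}

\begin{proof}
Fix $a'<a$ in $U$. By (A2)--(A4),
$$
c\jx^{m_0}\le\re Q(x)\le|Q(x)|\le C\jx^{m_0}\quad\mbox{for }x\le a,\ (E,\eps)\in\Omega.
$$
The form $\mathfrak a(u,\varphi)=\int_{-\infty}^{a'}(h^2u'\overline{\varphi'}+Qu\overline\varphi)\,dx$ is thus bounded and coercive on the space of $u\in H^1(]-\infty,a'[)$ with $\jx^{m_0/2}u\in L^2$. It is affine in $(E,\eps)$. The Lax--Milgram lemma gives an element $u$, holomorphic in $(E,\eps)$, such that $\mathfrak a(u,\varphi)=h\overline{\varphi(a')}$ for all $\varphi$. It extends to a solution, and
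$$
hu'(a')=1,\qquad h\re u(a')=\re\mathfrak a(u,u)>0.
$$
The segment $[a',a]$ is progressive, with $|\arg p|<\pi/4$. Hence $|\arg(pu)|<3\pi/4$ at $a'$, so that $|pu+1|\ge c(|u|+1)$ there. By Proposition~\ref{prop}~(ii), $u(a)\ne0$ and a multiple $u_\ell$ of $u$ satisfies (\ref{ua}).

On $]-\infty,a']$ we have $h^2(|u|^2)''\ge2(\re Q)|u|^2\ge c|u|^2$, and $u\to0$ at $-\infty$. By the maximum principle $u$ decays exponentially. Thus $\jx^{m_0}u$ and $u''=h^{-2}Qu$ are $L^2$ near $-\infty$.

If two solutions are $H^1$ near $-\infty$, their Wronskian is constant and integrable there, hence zero. In particular $u_\ell^*$ is a multiple of $u_\ell$. The two agree at $a$, so they are equal.
\end{proof}

Applying this to the potential $V_\eps(-x)$ and reflecting back, we get a solution $u_r=u_r^*$ with the corresponding properties at $+\infty$.

\begin{remark}\label{discrete}
For completeness, here is why the spectrum in $\Omega_1$ is discrete for real $\eps$. Choose a real $\chi\in C_0^\infty(\R)$ with $V_0+\chi-E_0\ge c\jx^{m_0}$. For $E'\le E_0$, the positive selfadjoint operator $T=P_0+\chi-E'$ is invertible. An integration by parts gives $\re(Tu|\jx^{m_0}u)\ge(c-Ch^2)\|\jx^{m_0}u\|^2$, whence $\|\jx^{m_0}T^{-1}\|\le C$. By a Neumann series, $P_\eps+\chi-E$ is invertible for $|\eps|$ and $|E-E'|$ less than a fixed constant. Since $\chi:\CD\to L^2$ is compact, $P_\eps-E$ is Fredholm of index $0$ in a fixed neighborhood of $]-\infty,E_0]$. It is injective for $E<\inf V_0$, and analytic Fredholm theory applies.
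\end{remark}

\begin{proposition}\label{mult}
For real $\eps$, the eigenvalues of $P_\eps$ in $\Omega_1$ are the zeros of $E\mapsto[u_r,u_\ell]$, and their algebraic multiplicities are the orders of these zeros.
\end{proposition}

\begin{proof}
By Proposition~\ref{weyl}, $E$ is an eigenvalue if and only if $u_\ell$ and $u_r$ are proportional, and the eigenspace is then one-dimensional. At an isolated eigenvalue of finite algebraic multiplicity, the resolvent has a pole whose order is the size of the largest Jordan block \cite[\S III.6.5]{Ka}. Here there is one block, so this order is the algebraic multiplicity.

Away from the eigenvalues, variation of constants shows that $(P_\eps-E)^{-1}$ acts on $C_0^\infty(\R)$ by the kernel
$$
\frac{u_\ell(\min(x,x'))\,u_r(\max(x,x'))}{h\,[u_r,u_\ell]}.
$$
The numerator is holomorphic in $E$, and for no $E$ does it vanish identically in $(x,x')$. Since $C_0^\infty$ is dense in $L^2$, the order of the pole is that of the zero of the denominator.
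\end{proof}

\section{The quantization condition}\label{qc}

We now prove Theorem~\ref{thm1}. Apply Proposition~\ref{well} to $u_\ell$, and also to $u_r(-x)$, with the potential $V_\eps(-x)$ and the point $-b$ in place of $b$. After reflecting back, we have
$$
u_\bullet=e^{iI_\bullet/h}v_+^\bullet+e^{-iI_\bullet/h}v_-^\bullet,\qquad\bullet=\ell,r.
$$
The reflection replaces $S_b$ by $J-S_b$ in (\ref{v}), and changes the sign of derivatives and Wronskians. Therefore
$$
[v_+^\ell,v_-^\ell]=-2i\nu_\ell,\qquad[v_+^r,v_-^r]=2i\nu_r,\qquad\mbox{with }\nu_\ell\doteq\nu_r\doteq1.
$$
Evaluating at $b$, we also get $[v_j^r,v_k^\ell]\doteq2e^{J/h}$ for all four choices of the signs $j,k$. Put $w_\bullet=v_+^\bullet+v_-^\bullet$ and define
\begin{equation}\label{gamma}
\gamma_\mp^\ell=\frac{[w_r,v_\pm^\ell]}{4\nu_\ell\,e^{J/h}},\qquad
\gamma_\pm^r=\frac{[v_\pm^r,w_\ell]}{4\nu_r\,e^{J/h}}.
\end{equation}
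These are symbols with leading term $1$. By bilinearity, we have the exact formulas
\begin{align*}
[w_r,u_\ell]&=4\nu_\ell e^{J/h}\big(e^{iI_\ell/h}\gamma_-^\ell+e^{-iI_\ell/h}\gamma_+^\ell\big),&
[u_\ell,w_\ell]&=4\nu_\ell\sin(I_\ell/h),\\
[u_r,w_\ell]&=4\nu_re^{J/h}\big(e^{iI_r/h}\gamma_+^r+e^{-iI_r/h}\gamma_-^r\big),&
[u_r,w_r]&=-4\nu_r\sin(I_r/h).
\end{align*}
Any four vectors of a two-dimensional space satisfy the Pl\"ucker identity
$$
[u_r,u_\ell]\,[w_r,w_\ell]=[w_r,u_\ell]\,[u_r,w_\ell]+[u_\ell,w_\ell]\,[u_r,w_r].
$$
Its right hand side is $64\,\nu_\ell\nu_re^{2J/h}f$, with $f$ given by (\ref{f}). Since $[w_r,w_\ell]\doteq8e^{J/h}$, we obtain
\begin{equation}\label{main}
[u_r,u_\ell]\doteq8e^{J/h}f.
\end{equation}
By Proposition~\ref{mult}, this proves the quantization condition, with the multiplicities.

We turn to the symmetries. The three actions are real when $E$ and $i\eps$ are, so they are invariant under $*$. From $(v_\pm^\bullet)^*=v_\mp^\bullet$ we get $w_\bullet^*=w_\bullet$ and $\nu_\bullet^*=\nu_\bullet$, and then $(\gamma_\pm^\bullet)^*=\gamma_\mp^\bullet$ by (\ref{gamma}).

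Under (A5) we have $V_\eps(-x)=V_{-\eps}(x)$. Thus $I_r(E,\eps)=I_\ell(E,-\eps)$ and $J$ is even in $\eps$, that is, $I_r=I^\dagger$ and $J=J^\dagger$. Take $b=0$, and the same $a,x_0,\delta$ for the potential and for its reflection. Then $v_\pm^r(x,E,\eps)=v_\pm^\ell(-x,E,-\eps)$, so that $\nu_r(E,\eps)=\nu_\ell(E,-\eps)$ and
$$
\gamma_\pm^r(E,\eps)=\gamma_\mp^\ell(E,-\eps)=(\gamma_\pm^\ell)^\dagger(E,\eps).
$$
With principal branches, the symbols
$$
\rho=(\gamma_-^\ell\gamma_+^\ell)^{\frac12}=1+\CO(h),\qquad
\vartheta=\frac1{2i}\log\frac{\gamma_-^\ell}{\gamma_+^\ell}=\CO(h)
$$
are invariant under $*$. We have $\gamma_\mp^\ell=\rho e^{\pm i\vartheta}$ and $\gamma_\pm^r=\rho^\dagger e^{\pm i\vartheta^\dagger}$. This turns (\ref{f}) into (\ref{fPT}), with $\tI=I+h\vartheta$, and Theorem~\ref{thm1} is proved. \qed

\section{Localization and bifurcation of the eigenvalues}\label{ev}

We shall use the following observation three times. Let $\Phi(z,\lambda;h)$ be a symbol whose leading term has exactly one zero $z$ in a closed disc, this zero being simple and interior. By Rouch\'e's theorem, the same is true of $\Phi$. Its zero $z(\lambda;h)=\frac1{2\pi i}\oint z\,\partial_z\Phi/\Phi\,dz$ is a symbol, and by Cauchy's formula so is $\Phi/(z-z(\lambda;h))$. By uniqueness, the zero inherits the reality and parity properties of the equation.

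\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\tI^*=\tI$, for real $t,y,\eps$ the equation $\im\tI(t+iy,\eps)=0$ reads
$$
\frac1{2i}\big(\tI(t+iy,\eps)-\tI(t-iy,-\eps)\big)=0.
$$
The left hand side is a symbol, real for real arguments. At $y=\eps=0$ it vanishes, and its derivatives in $y$ and $\eps$ are $\partial_E\tI$ and $-i\partial_\eps\tI$. By (\ref{dI}) and the observation, the solution $y=\tg(t,\eps;h)$ is a real symbol, and (\ref{g}) follows from $\tI=I+\CO(h^2)$.

On a small disc $\Delta$ centered at $E_0$, the derivative $\partial_E\tI$ is close to a positive constant. Hence $\tI$ is bi-Lipschitz on $\Delta$, its image contains a fixed neighborhood of $I(E_0,0)$, and the real parts of the $\tE_k\in\Delta$ are at least $ch$ apart. The sets $D_k\cup D_k^\dagger$ therefore have disjoint closures. By (\ref{g}) and (\ref{dI}), the numbers $\im\tE_k$ have a common sign and modulus at least $c|\eps|$. With $d(E)=\min_k|E-\tE_k|$, this gives
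\begin{equation}\label{dd}
d(E)+d(\overline E)\ge2c|\eps|.
\end{equation}

For $0\le s\le1$, let $f_s$ be obtained by multiplying the last term of (\ref{fPT}) by $s$. Let $E$ be a zero of $f_s$ in a sufficiently small fixed disc $\Delta'\subset\Delta$ centered at $E_0$. We use $\tI=I+\CO(h^2)$ and the elementary bounds
$$
|\cos z|\ge c\min\big(1,\dist(z,\tfrac\pi2+\pi\Z)\big)e^{|\im z|},\qquad|\sin z|\le e^{|\im z|}
$$
to obtain
$$
\min\big(1,d(E)/h\big)\,\min\big(1,d(\overline E)/h\big)\le Ce^{-2\re J(E,\eps)/h}.
$$
Since $f_s^\dagger=f_s$, we may suppose that $d(E)\le d(\overline E)$. Then, using (\ref{dd}) for the second bound,
$$
d(E)\le Ch\,e^{-\re J(E,\eps)/h},\qquad d(E)\le Ch\max(h/|\eps|,1)\,e^{-2\re J(E,\eps)/h}.
$$
For the nearest $\tE_k$ we have $J(E,\eps)-J(\tE_k,\eps)=\CO(h)$. Thus $|E-\tE_k|\le r_k/2$ if the constant in $r_k$ is large enough.

It follows that all zeros of $f_s$ in $\Delta'$ lie in the sets $D_k\cup D_k^\dagger$. For such a set inside $\Delta'$, no zero reaches its boundary, so the number of zeros in each of its components is independent of $s$. For $s=0$ the zeros are $\tE_k$ and its conjugate, one from each cosine. It remains to take $\Omega_1\Subset\Delta'$.
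\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In the variables (\ref{window}), both $I/h-\kappa$ and $\tI/h-\kappa$ are symbols in $(F,\te,\tk,E_1)$, with leading term $\tau F-\tk-i\sigma\te$. On $I$, $\tI$, $\rho$ and $J$, the operation $\dagger$ is the change of sign of $\eps$. Moreover $e^{-2J/h}=\CO(h^\infty)$. Hence $\tf$ is a symbol, even in $\te$ and real for real arguments, with leading term
\begin{equation}\label{lead}
\cos(\tau F-\tk-i\sigma\te)\cos(\tau F-\tk+i\sigma\te)=\sin^2\big(\tau(F-F_0)\big)+\sinh^2(\sigma\te).
\end{equation}
The observation, applied to $\partial_F\tf$ on $\overline B$, gives $F_c=F_0+\CO(h)$ with the stated properties. The functions $\tf^c=\tf|_{F=F_c}$ and $q=(\tf-\tf^c)/(F-F_c)^2$ are then symbols, with leading terms
$$
\sinh^2(\sigma\te)\qquad\mbox{and}\qquad\frac{\sin^2(\tau(F-F_0))}{(F-F_0)^2}.
$$
Being even, $\tf^c$ is a symbol in the variable $s=\te^{\,2}$, and its leading term has a simple zero at $s=0$. By the observation again, $\tf^c=m\,(\te^{\,2}-s_c)$, where $m$ is a real symbol with leading term $\sinh^2(\sigma\te)/\te^{\,2}$.

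To find $s_c$, set $\te=0$. Then
$$
\tf=A^2-e^{-2J/h}H,\qquad A=\cos(\tI/h-\kappa),\quad H=\frac{\sin^2(I/h-\kappa)}{4\rho^2}.
$$
At $F_c$ we have $2A\,\partial_FA=\partial_F(e^{-2J/h}H)=\CO(1)e^{-2J/h}$ and $\partial_FA=-\tau+\CO(h)$. Therefore $A=\CO(1)e^{-2J/h}$ there, and
$$
s_c=-\frac{\tf^c}{m}\Big|_{\te=0}=e^{-2J(E_c,0)/h}\;\frac{H|_{F=F_c}+\CO(h^\infty)}{m|_{\te=0}}.
$$
The last fraction is a real symbol with leading term $1/(4\sigma^2)$. Calling $L$ its square root, we get (\ref{normal}) and (\ref{const}).

Finally, $\zeta=q^{1/2}(F-F_c)$ has leading term $\sin(\tau(F-F_0))$, which is univalent on a larger disc than $B$. So for small $h$, $\zeta$ maps $B$ biholomorphically onto a set containing a fixed disc around $0$, and for real $\te$ it commutes with complex conjugation. The equation $\tf=0$ is
$$
\zeta^2=m\,(\te_c^{\,2}-\te^{\,2}),
$$
whose right hand side is small and real. The three cases follow.
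\end{proof}

\end{document}
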